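# Is a stretched-exponential temperature spectrum a sign of turbulent convection?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daily temperature records and soft turbulent helium cells share a Gaussian histogram and a spectrum close to $\exp[-(f/f_s)^{1/2}]$. We show that the hydrodynamical similarity proposed to explain this violates the maximum principle. We then analyse a three-dimensional Boussinesq layer above a ground of fluctuating temperature. At any Rayleigh number, the interior responds at short times as a fractional integral of the ground temperature, of order $9/2$ for uniform and $3$ for non-uniform ground, with explicit coefficients. Consequently a convecting layer has a spectral tail no steeper than $f^{-11}$. If buoyancy is absent, every bounded, time-analytic stirring gives a stretched exponential with exponent exactly $1/2$. As an asymptotic law, this spectrum thus points to passive transport and not to convection.

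&nbsp;

The spectrum of air temperature has long been used to infer the dynamics behind it. Jánosi, Vattay and Harnos [1] noticed that daily records resemble helium cells in the soft turbulent regime [2], and concluded that the continental boundary layer is itself soft turbulent. Later studies took two main viewpoints. One concentrates on slow fluctuations and describes them by power-law persistence or stochastic diffusion [3]. The other keeps the stretched exponential. Bershadskii [4] fitted it to stations worldwide and to convection data, and attributed it to a superposition of exponential spectra, weighted by dimensional analysis and an assumed Gaussian law.

The rigorous results point elsewhere. Analyticity in time forces at least exponential decay, as shown for two-dimensional Navier–Stokes flows in Ref. [5]. A steadily driven flow that stays uniformly regular therefore has no stretched-exponential tail. Unsteady heating has been studied with sinusoidally modulated plates, where fast modulation is described as confined to a thin Stokes layer [6]. It has also been studied with random sources, for which mixing was proved at infinite Prandtl number [7]. To our knowledge, the spectral tail of a layer with a fluctuating boundary has not been derived from the equations of motion. We obtain a sharp short-time law and a spectral lower bound for a buoyant layer, and the exact spectral asymptotics for a passive one.

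We first recall the data. The records of Ref. [1] have standard deviation $\sigma=3.5$ K and were fitted by
$$P(f)=P_s\exp[-(f/f_s)^\beta],\qquad \beta=0.54\pm0.03,\quad f_s=2\times10^{-7}\ {\rm Hz}.\tag{1}$$
In soft turbulent cells $f_s=C_s\kappa/L^2$, where $C_s$ grows from $63$ to $13000$ as the Rayleigh number ${\rm Ra}=\alpha gL^3\Delta T/\kappa\nu$ grows from $10^6$ to $10^8$. Matching frequencies gave a layer height $L=80$–$1100$ m.

Similarity must hold for the amplitude as well. By the maximum principle, the temperature in a cell with steady plates stays between the two plate temperatures, and so does the mean of its daily extremes. Hence $\Delta T\ge2\sigma$. With the material parameters of Ref. [1], $\alpha g/\kappa\nu=1.19\times10^8\ {\rm K^{-1}m^{-3}}$, so
$${\rm Ra}\ge 8\times10^8\,(L/1\,{\rm m})^3 .\tag{2}$$
For $L\ge80$ m this exceeds the end of soft turbulence by six orders of magnitude. Eddy coefficients with the same Prandtl number ${\rm Pr}=0.71$ do not help. Eliminating $\kappa$ gives
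$$L=\frac{\alpha g\,\Delta T\,C_s^2}{{\rm Pr\,Ra}\,f_s^2}>3\times10^8\ {\rm m}\qquad (C_s\ge63,\ {\rm Ra}\le10^8).$$
No soft turbulent cell with steady plates is similar to the observed layer.

The natural repair is to let the ground temperature fluctuate. We measure length, time and temperature in units of $L$, $L^2/\kappa$ and $\Delta T$. The layer $0<z<1$ is periodic in the horizontal coordinates $\mathbf x$, and $w$ is the vertical component of the velocity $\mathbf u$. With $R={\rm Pr\,Ra}$,
$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p={\rm Pr}\,\Delta\mathbf u+RT\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\qquad \partial_tT+\mathbf u\cdot\nabla T=\Delta T .\tag{3}$$
The velocity vanishes on both plates, $T=0$ at the top, and
$$T(\mathbf x,0,t)=1+\xi(t)\,b(\mathbf x),\qquad d\xi=-\gamma\xi\,dt+\sqrt D\,dW .\tag{4}$$
Here $W$ is a Brownian motion with $W(0)=0$, and $\xi$ has the spectrum $S(\omega)=D/[2\pi(\gamma^2+\omega^2)]$. The ground is *uniform* if $b\equiv1$, and *non-uniform* if $b$ is smooth and not constant. A probe reads $Y(t)=\int\chi T$, where $\chi$ is smooth and vanishes near the plates. Brackets denote expectation, and the subscript $h$ marks horizontal components and derivatives.

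By a *stationary state* we mean a stationary random solution of Eqs. (3)–(4) with the following properties:

- $\mathbf u$ is a Leray–Hopf solution, obeying the energy inequality from almost every instant.
- $T$ is a locally bounded weak solution, and probe readings have finite variance.
- Future increments of $W$ are independent of the past.

Global smoothness is not assumed. Call an instant *regular* if, in a neighbourhood of it and for some $0<\mu<1/2$:

- $\mathbf u$ and its first two horizontal derivatives are in the parabolic Hölder class $C^{2+\mu,1+\mu/2}$ up to the plates.
- $T$ is continuous up to the plates and in $C^{2+\mu,1+\mu/2}$ away from them.

We use three standard facts [8]. A Leray–Hopf solution with bounded force is strong near almost every instant. A strong solution is regular when the boundary temperature is smooth in $\mathbf x$ and Hölder in $t$; this follows from the $L^p$ and Schauder estimates for the heat and Stokes operators, applied to Eq. (3) and its horizontal derivatives. A regular solution has a unique short-time continuation under any such boundary data. By stationarity and Fubini's theorem, $t=0$ is regular with probability one.

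With $r={\rm Pr}^{-1/2}$, define
$$\begin{array}{llll}
\text{uniform:}& a(\mathbf x)=\tfrac12\partial_z^2w(\mathbf x,0,0),& n=\tfrac92,& c=\dfrac{r(55+116r+89r^2+24r^3)}{4(1+r)^4},\\[3mm]
\text{non-uniform:}& a(\mathbf x)=b(\mathbf x),& n=3,& c=\dfrac r{1+r}.
\end{array}\tag{5}$$
Over uniform ground $w\simeq az^2$ near the bottom. We call such a state *convecting* if $a\not\equiv0$ with positive probability. This says that fluid leaves and approaches the ground at the lowest order allowed by the no-slip condition.

Let $\varphi$ be harmonic in the layer, with $\partial_z\varphi=\Delta_ha$ at $z=0$ and $\partial_z\varphi=0$ at $z=1$. Put
$$J=\int\chi\,\nabla T(\cdot,0)\cdot\nabla\varphi,\qquad I^n\eta(\tau)=\frac1{\Gamma(n)}\int_0^\tau(\tau-t)^{n-1}\eta(t)\,dt .$$
Let $Y_*(\tau)$ be the reading obtained if the ground temperature is frozen at $t=0$. Both $J$ and $Y_*$ are determined by the past. Finally, let $N(\omega)$ be the variance of $Y$ carried by frequencies above $\omega$.

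**Theorem 1.** *In every stationary state, at all ${\rm Ra},{\rm Pr}>0$, with probability one*
$$Y(\tau)-Y_*(\tau)=cRJ\sqrt D\;I^nW(\tau)+o(\tau^{n+1/2})\qquad(\tau\to0).\tag{6}$$
*Every forecast $Y_f(\tau)$ made from the past satisfies*
$$\liminf_{\tau\to0}\frac{\langle[Y(\tau)-Y_f(\tau)]^2\rangle}{\tau^{2n+1}}\ \ge\ \frac{c^2R^2D\,\langle J^2\rangle}{(2n+1)\,\Gamma(n+1)^2}.\tag{7}$$
*Suppose that the state is convecting or the ground is non-uniform. Then, for all $\chi$ outside a proper linear subspace, $\langle J^2\rangle>0$ and*
$$\limsup_{\omega\to\infty}\ \omega^{2n+1}N(\omega)>0 .\tag{8}$$

Thus the spectrum cannot be $o(f^{-11})$ over uniform ground, or $o(f^{-8})$ over non-uniform ground. In particular, the tail (1) is excluded for every $\beta>0$.

The mechanism is simple. A fast temperature change stays in a thin skin, but the vertical flow makes this skin horizontally uneven. Its buoyancy then drives a potential flow through the whole layer, which displaces the isotherms at the probe. That pressure can transmit temporal roughness goes back to Serrin, and boundary-driven examples are known [9]. What we need is the following precise response law.

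**Lemma.** *Let $(\mathbf u,T)$ and $(\mathbf u',T')$ be regular at $t=0$ and equal for $t\le0$. Let their ground temperatures differ by $\eta(t)b(\mathbf x)$, and put $\varepsilon=\max_{[0,\tau]}|\eta|$. Then*
$$\int\chi\,(T'-T)(\tau)=cRJ\,I^n\eta(\tau)+O(\varepsilon\,\tau^{n+\mu/2}).\tag{9}$$

*Proof.* Put $\theta=T'-T$, $\mathbf v=\mathbf u'-\mathbf u$, $\delta=\sqrt\tau$ and $E=e^{-z/2\delta}$. Let $A=\varepsilon\delta^3$ for uniform ground and $A=\varepsilon$ otherwise, so that $A\delta^6=\varepsilon\tau^n$. The norm $\|\cdot\|$ is the $L^2$ norm, maximized over $0\le t\le\tau$. Constants may depend on the two solutions and on $\chi$, but not on the small time $\tau$. All auxiliary temperature fields below vanish at $t=0$.

*The skin.* Let $\Theta(z,t)$ solve the heat equation on $z>0$ with boundary value $\eta$. Its kernel $z(4\pi t^3)^{-1/2}e^{-z^2/4t}$ gives
$$|\Theta|+|z\,\partial_z\Theta|\le C\varepsilon\, e^{-z^2/8\tau}.$$

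For uniform ground, write $\theta=\Theta+\theta_1+\theta_2$, where
$$(\partial_t-\Delta)\theta_1=-w'\partial_z\Theta,\qquad\theta_1|_{z=0}=0,\qquad \theta_1|_{z=1}=-\Theta .$$
Let $\Psi$ solve $(\partial_t-\partial_z^2)\Psi=-z^2\partial_z\Theta$ on $z>0$, with zero boundary value. Regularity, no-slip and incompressibility give
$$|w'|+|\nabla_hw'|\le Cz^2,\qquad w'=az^2+O\big(z^2(z+\delta)^\mu\big).$$

For non-uniform ground, write $\theta=\theta_1+\theta_2$, where $\theta_1$ solves the heat equation with the boundary values of $\theta$. In this case put $\Psi=\Theta$.

Suppose that a function vanishes at $t=0$, is bounded by $KE$ on the plates, and has a heat source bounded by $K\delta^{-2}E$. Comparison with $K(1+t/\tau)e^{t/4\tau}E$ bounds it by $3KE$. We apply this to $\theta_1$, $\nabla_h\theta_1$ and $\theta_1-a\Psi$. The functions $\Theta$ and $\Psi$ have Gaussian tails, so their values at $z=1$ are negligible. In both cases we obtain
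$$|\theta_1|+|\nabla_h\theta_1|\le CAE,\qquad|\theta_1-a\Psi|\le CA\delta^\mu E .\tag{10}$$

*The remainders.* The buoyancy of a function of $z$ and $t$ alone is absorbed in the pressure. Therefore
$$(\partial_t+\mathbf u'\cdot\nabla-\Delta)\theta_2=-\nabla\cdot(\mathbf u'\theta_1+\mathbf vT),$$
$$\partial_t\mathbf v+\mathbf u'\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\mathbf u+\nabla\tilde p={\rm Pr}\,\Delta\mathbf v+R(\theta_1+\theta_2)\mathbf e_z,\tag{11}$$
with zero boundary values. Since $|\mathbf u'|\le Cz$, the energy estimate for $\theta_2$ gives
$$\|\theta_2\|\le C\delta\,(A\delta^{3/2}+\|\mathbf v\|).$$
Incompressibility gives $\int\theta_1v_z=\int\mathbf v_h\cdot\nabla_h\int_z^1\theta_1\,dz'$. With Eq. (10), the energy estimate for $\mathbf v$ becomes
$$\|\mathbf v\|\le C\delta^2(A\delta^{3/2}+\|\theta_2\|).$$
Combining the two,
$$\|\theta_2\|\le CA\delta^{5/2},\qquad\|\mathbf v\|\le CA\delta^{7/2}.\tag{12}$$

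*The probe.* For a test function $\tilde\chi$ supported in the support of $\chi$,
$$\frac d{dt}\int\theta\tilde\chi=\int\theta\,(\partial_t+\mathbf u'\cdot\nabla+\Delta)\tilde\chi+\int T\,\mathbf v\cdot\nabla\tilde\chi .$$
On this support $\theta-\theta_2$ is exponentially small. Taking $\tilde\chi=(\mathbf u'\cdot\nabla+\Delta)\chi$ and using Eq. (12), we find $\int\theta\tilde\chi=O(A\delta^{9/2})$. Next take $\tilde\chi=\chi$, and use $T(t)-T(0)=O(\tau)$ on the support. With $\mathbf F=T(\cdot,0)\nabla\chi$,
$$\int\chi\,\theta(\tau)=\int_0^\tau\!\!\int\mathbf v\cdot\mathbf F\,dt+O(A\delta^{13/2}).\tag{13}$$

*The induced flow.* Write $\mathbf F=\mathbf V_0+\nabla q$, where $\Delta q=\nabla\cdot\mathbf F$ and $\partial_zq=0$ on the plates. Then $\mathbf V_0$ is divergence free, of class $C^2$, and smooth near the plates. At the bottom it has the slip velocity $\mathbf U=-\nabla_hq(\mathbf x,0)$. Its vertical component is $Bz+O(z^2)$, where $B=-\nabla_h\cdot\mathbf U=\Delta_hq(\mathbf x,0)$.

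We remove the slip with a boundary-layer corrector. Let $\zeta(z)$ be a smooth cutoff, equal to $1$ near $z=0$ and to $0$ for $z>1/2$. Put
$$Z(z,s)=\int_0^z{\rm erf}\Big(\frac{y}{2\sqrt{{\rm Pr}\,s}}\Big)dy,\qquad X=\zeta\,(z-Z).$$
Let $\mathbf V(s)$ be the sum of $\mathbf V_0$, the field $(-\mathbf U\,\partial_zX,\,-BX)$, and the analogous corrector at the top. It is divergence free, vanishes on both plates, and tends to $\mathbf V_0$ in $L^2$ as $s\to0$. Since $(\partial_s-{\rm Pr}\,\partial_z^2)(z-Z)=\sqrt{{\rm Pr}/\pi s}$, we have
$$|\mathbf V|\le C,\qquad|\nabla\mathbf V|+|\partial_s\mathbf V-{\rm Pr}\,\Delta\mathbf V|\le Cs^{-1/2},\qquad V_z=BZ+O(z^2).$$

Test the momentum equation in (11) at time $t'$ against $\mathbf V(t-t')$, move all derivatives onto $\mathbf V$, and integrate over $0<t'<t$. By Eq. (12), all terms except the buoyancy of $\theta_1$ contribute $O(A\delta^{9/2})$. By Eq. (10) and $0\le Z\le z$,
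$$\int\mathbf v(t)\cdot\mathbf F=R\Big(\int aB\,d\mathbf x\Big)\int_0^t\!\!\int_0^\infty\Psi(z,t')\,Z(z,t-t')\,dz\,dt'+O(A\delta^{4+\mu}).\tag{14}$$
Green's formula identifies the first factor:
$$\int aB\,d\mathbf x=\int_{z=0}q\,\partial_z\varphi=-\int\nabla q\cdot\nabla\varphi=-\int\mathbf F\cdot\nabla\varphi=J .$$

The second factor is a convolution in time, which we evaluate by Laplace transformation. With $y=z\sqrt\lambda$,
$$\hat\Theta=\hat\eta\,e^{-y},\qquad\hat Z=\lambda^{-3/2}\Big[y-\frac{1-e^{-ry}}r\Big],$$
and, for uniform ground,
$$\hat\Psi=\hat\eta\,\lambda^{-3/2}\Big(\frac{y^3}6+\frac{y^2}4+\frac y4\Big)e^{-y}.$$
For non-uniform ground this gives $\int\hat\Psi\hat Z\,dz=\hat\eta\,\lambda^{-2}\,r/(1+r)$. For uniform ground it gives
$$\int_0^\infty\hat\Psi\hat Z\,dz=\hat\eta\,\lambda^{-7/2}\Big[6-\frac7{4r}+\frac{7+4r+r^2}{4r(1+r)^4}\Big],$$
and the bracket is the constant $c$ of Eq. (5). In both cases the convolution equals $c\,I^{n-1}\eta$. Inserting Eq. (14) into Eq. (13) proves Eq. (9). ∎

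*Proof of Theorem 1.* Apply the Lemma to the frozen and the actual solutions, so that $\eta(t)=\sqrt D\,W(t)+O(t)$. Almost surely $\varepsilon=O(\tau^{1/2-\mu/4})$, which gives Eq. (6).

The variable $\tau^{-n-1/2}I^nW(\tau)$ is independent of the past. It is centred Gaussian, with variance $1/[(2n+1)\Gamma(n+1)^2]$ for every $\tau$. Given the past, $\tau^{-n-1/2}(Y-Y_*)$ therefore converges in law to this Gaussian multiplied by $cRJ\sqrt D$. Variance is lower semicontinuous under convergence in law, and the mean square error of a forecast is at least the mean conditional variance. Fatou's lemma now gives Eq. (7).

The sixth difference $Y(\tau)-6Y(0)+15Y(-\tau)-\dots+Y(-5\tau)$ is the error of one such forecast. Its mean square is the integral of $[2\sin(\omega\tau/2)]^{12}$ against the spectral measure, and hence is at most
$$C\tau^{12}\int_0^{1/\tau}\omega^{11}N(\omega)\,d\omega .$$
If Eq. (8) failed, this would be $o(\tau^{2n+1})$. That contradicts Eq. (7) whenever $\langle J^2\rangle>0$.

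The probes with $\langle J^2\rangle=0$ form a linear subspace. By separability, it is proper as soon as $\nabla T\cdot\nabla\varphi\not\equiv0$ with positive probability. Suppose that $\nabla T\cdot\nabla\varphi\equiv0$ at $t=0$.

For non-uniform ground, integrating $\nabla\cdot(T\nabla\varphi)=0$ over the layer gives $\xi(0)\int|\nabla_hb|^2=0$. This event has probability zero.

For uniform ground, put $T_0=1+\xi(0)$. Then
$$\nabla\cdot[(T-T_0)^2\varphi\nabla\varphi]=(T-T_0)^2|\nabla\varphi|^2 .$$
The flux through both plates vanishes, so $(T-T_0)\nabla\varphi\equiv0$. The mean of $a$ is zero by incompressibility. If $a\not\equiv0$, then $\varphi$ is a non-constant harmonic function, and $\nabla\varphi\ne0$ on a dense set. Hence $T\equiv T_0$. The top boundary condition then requires $\xi(0)=-1$, which again has probability zero. ∎

We now ask where Eq. (1) does hold. Over uniform ground, Eq. (3) has the resting solution $\mathbf u=0$ at every Rayleigh number. Its temperature is exactly Gaussian, with spectrum
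$$P(\omega)=S(\omega)\left|\frac{\sinh[(1-z)\sqrt{i\omega}\,]}{\sinh\sqrt{i\omega}}\right|^2\simeq S(\omega)\,e^{-z\sqrt{2\omega}} .\tag{15}$$
This is Fourier's skin effect, whose extension to steady uniform vertical flow is also classical [10]. In the band $(1-z)^{-2}\ll\omega\ll\gamma$ it is Eq. (1) with $\beta=1/2$. The next result shows that unsteady, three-dimensional stirring of any strength changes only the prefactor of the tail, provided that the temperature does not act back on the flow.

**Theorem 2.** *Let $T$ obey the temperature equation in (3) over uniform ground, in a stationary random flow $\mathbf u$ independent of $W$. Assume that $\mathbf u$ and its first two spatial derivatives are continuous and extend holomorphically to a strip $|{\rm Im}\,t|<\rho$, with a deterministic bound. Then, at each interior point, the spectral measure of $T$ is the sum of a measure with exponentially small tail and the density*
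$$P(\omega)=S(\omega)\,\Big\langle\exp\int_0^zw(\mathbf x,z',0)\,dz'\Big\rangle\;e^{-z\sqrt{2\omega}}\,\big[1+O(\omega^{-1/2})\big].\tag{16}$$
*Given the flow, $T$ is Gaussian. In physical units the stretched exponential in Eq. (16) has*
$$\beta=\tfrac12,\qquad f_s=\frac{\kappa}{4\pi z^2}.\tag{17}$$

*Proof.* Let $h(t',t)$ be the solution that starts from zero at time $t'$, with bottom value $e^{-\gamma(t-t')}$ and top value $0$. Put $K=1+\sup|w|$. For small $c_1>0$, the function $e^{-c_1t}(2e^K-e^{Kz})$ is a supersolution. Hence initial data are forgotten exponentially, and $|h|\le Ce^{-c_1(t-t')}$. The stationary solution is
$$T=\bar T+\sqrt D\int_{-\infty}^th(t',t)\,dW(t'),$$
where $0\le\bar T\le1$ is the solution for $\xi=0$. Given the flow, this is Gaussian. The two terms are uncorrelated. By the Itô isometry and stationarity, the second has spectral density
$$P(\omega)=\frac D{2\pi}\langle|\hat h|^2\rangle,\qquad\hat h=\int_0^\infty h(0,\tau)\,e^{-i\omega\tau}d\tau .$$

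We remove the vertical drift by writing $h=e^\psi H$, with $\psi=\frac12\int_0^zw\,dz'$. This drift factor is familiar from short-time heat kernel asymptotics [11]. The function $H$ has the same boundary values as $h$, and
$$(\partial_\tau-\Delta)H=-\mathbf d\cdot\nabla_hH-QH,$$
where
$$\mathbf d=\mathbf u_h-2\nabla_h\psi,\qquad Q=\partial_\tau\psi+\mathbf u\cdot\nabla\psi-\Delta\psi-|\nabla\psi|^2 .$$
The coefficients $\mathbf d$, $\nabla_h\cdot\mathbf d$ and $Q$ are bounded and holomorphic for $|{\rm Im}\,\tau|\le\rho_0=\min(\rho/2,1)$.

Consider the sector $|\arg\tau|\le\pi/3$, $|\tau|\le\rho_0$. Put $s=|\tau|/\cos(\arg\tau)$, which is additive along each ray. Let $G_s$ be the heat kernel of the line, and let $M_s(z)={\rm erfc}(z/2\sqrt s)$. Then
$$|G_\tau|\le\sqrt2\,G_s,\qquad G_{s'}*M_s=M_{s+s'},\qquad\partial_sM_s=(z/s)\,G_s .$$
The Dirichlet heat kernel of the layer is the product of a horizontal and a vertical kernel. The horizontal kernel and its gradient have $L^1$ norms at most $C$ and $Cs^{-1/2}$. By the method of images, the vertical kernel is bounded in modulus by $CG_s(z-z')$. Likewise, the solution $H_0(z,\tau)$ for $\mathbf u=0$ satisfies $|H_0|\le CM_s(z)$.

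Iterate Duhamel's formula along rays, starting from $H_0$. Since $\nabla_hH_0=0$, the first correction is at most $CsM_s$. In later steps we move $\nabla_h$ onto the kernel. A bound $m(s)M_s$ then becomes
$$CM_s\int_0^s(s-s')^{-1/2}m(s')\,ds' .$$
The resulting Volterra series converges, and each term is holomorphic. Thus, throughout the sector,
$$h(0,\tau)=e^{\psi(\mathbf x,z,0)}H_0(z,\tau)+O\big(sM_s(z)\big).\tag{18}$$

The same iteration can be started at any real time $t_0>0$, with $M_s$ replaced by $1$. It continues $h$ to the translated sector, with the bound $Ce^{-c_1t_0}$. It also continues $\bar T$ boundedly to a strip. By Cauchy's estimates, the spectral measure of $\bar T$ therefore has an exponentially small tail.

Now deform the contour in $\hat h$. Follow the ray $\arg\tau=-\pi/4$ up to $|\tau|=\rho_0$, and then go horizontally to infinity. The horizontal part is $O(e^{-\omega\rho_0/\sqrt2})$, for $H_0$ as well as for $h$. On the ray $|e^{-i\omega\tau}|=e^{-\omega s/2}$. Differentiating $\int_0^\infty e^{-\lambda s}M_s\,ds=e^{-z\sqrt\lambda}/\lambda$ at $\lambda=\omega/2$, we see that the error in Eq. (18) contributes $O(\omega^{-3/2}e^{-z\sqrt{\omega/2}})$. The main term contributes
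$$e^{\psi(\mathbf x,z,0)}\,\frac{\sinh[(1-z)\sqrt{i\omega}\,]}{(\gamma+i\omega)\sinh\sqrt{i\omega}},$$
whose modulus is of order $\omega^{-1}e^{-z\sqrt{\omega/2}}$. The relative error is thus $O(\omega^{-1/2})$, uniformly over the flows. Squaring and averaging gives Eq. (16), and $\omega=2\pi f$ gives Eq. (17). ∎

These results change the interpretation of the two signatures used in Ref. [1]. Both occur in a layer that does not move at all, so they cannot identify soft turbulence. For the same equations and the same noise, a convecting state has an algebraic lower bound on its tail. In passive transport the exponent $1/2$, close to the measured $0.54\pm0.03$, needs no assumption about chaos. The frequency $f_s$ then measures the diffusion time from the source of the noise, and the fitted value corresponds to $z^2/\kappa\approx4.6$ days.

The theorems have limits. Unlike the bound (2), they are asymptotic, so they do not forbid a good fit of Eq. (1) over a finite band, as found in the helium cells. Nor do they show that the real atmosphere is passive. The short-time order in Eq. (6) is exact, but we have not proved an upper bound on $N(\omega)$ to match Eq. (8). We take the stationary state as given. Moving states over uniform ground with $a\equiv0$ are not covered by Eq. (8).

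Finally, Eq. (9) suggests a laboratory test. Very fast modulation of a uniform plate should reach the interior of a convecting cell with an amplitude falling as $\omega^{-9/2}$, and not exponentially in $\sqrt\omega$. Cells with modulated plates [6] would be a natural place to look for this response.

&nbsp;

[1] I. M. Jánosi, G. Vattay and A. Harnos, arXiv:cond-mat/9711023.

[2] F. Heslot, B. Castaing and A. Libchaber, Phys. Rev. A **36**, 5870 (1987); X.-Z. Wu, L. Kadanoff, A. Libchaber and M. Sano, Phys. Rev. Lett. **64**, 2140 (1990).

[3] E. Koscielny-Bunde *et al.*, Phys. Rev. Lett. **81**, 729 (1998); J. D. Pelletier, J. Climate **10**, 1331 (1997).

[4] A. Bershadskii, arXiv:1801.07655, arXiv:1806.01750 and arXiv:2002.04562.

[5] H. Bercovici, P. Constantin, C. Foias and O. P. Manley, J. Stat. Phys. **80**, 579 (1995).

[6] J. J. Niemela and K. R. Sreenivasan, Phys. Rev. Lett. **100**, 184502 (2008); R. Yang *et al.*, Phys. Rev. Lett. **125**, 154502 (2020); P. Urban *et al.*, Phys. Rev. Lett. **128**, 134502 (2022).

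[7] J. Földes and A. Shirikyan, arXiv:2111.06751.

[8] J. Leray, Acta Math. **63**, 193 (1934); H. Sohr, *The Navier–Stokes Equations* (Birkhäuser, 2001); V. A. Solonnikov, J. Soviet Math. **8**, 467 (1977); O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968).

[9] J. Serrin, Arch. Rational Mech. Anal. **9**, 187 (1962); T. Chang and K. Kang, arXiv:2303.05746; K. Kang and C. Min, arXiv:2307.01439.

[10] R. W. Stallman, J. Geophys. Res. **70**, 2821 (1965).

[11] S. A. Molchanov, Russian Math. Surveys **30**(1), 1 (1975).
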